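# Both twists of the (2,0) tensor multiplet from one Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saberi and Williams identified the holomorphic and non-minimal twists of the abelian six-dimensional $\mathcal N=(2,0)$ tensor multiplet as presymplectic BV theories. We give a short proof that treats both twists at once and uses no component supersymmetry transformations. Over the ring of constant-coefficient differential operators, the multiplet is a free resolution of a single module. On that module a square-zero supercharge is a Koszul differential. The comparison of the presymplectic forms reduces to Schur's lemma. We also construct the homotopy action of supersymmetry that defines the twists.

## 1. Introduction

**Previous proofs.** The theorem of §2 is due to Saberi and Williams [SW1, §§4–5]. They decompose the fields under $U(3)$, list the components of the holomorphically twisted differential, and construct a projection onto a smaller complex. This projection does not preserve the presymplectic form, so they exhibit a homotopy and check it term by term. They obtain the non-minimal twist by transferring a second supercharge along the projection and correcting it with a further homotopy.

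The most conceptual proof known to me is in [SW2]. There the holomorphic twist is rederived by showing that twisting commutes with the pure spinor superfield construction. Passing to component fields then requires the Koszul homology of the untwisted and twisted nilpotence varieties (the first goes back to [CNT]) and the differentials induced on it. The presymplectic form is additional data in that approach. I know of no comparison of the forms other than the one in [SW1].

**What is new.** We show that the twist and the proposed answer are free resolutions of the same module.

- One Koszul complex, formula (8), computes both twists.
- No projection or homotopy has to be found or checked, and no pure spinor cohomology is needed.
- The presymplectic forms are matched without evaluating them.
- The proof applies to every equivariant supersymmetry action, so the coefficients of the transformations never enter.

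The proof occupies §§3–6. Section 7 proves that an action exists, so no result of [SW1] or [SW2] is used. The outside inputs are Koszul complexes, spin modules, and the formulas of Cauchy, Pieri and Weyl [FH, W].

**Credit.** The oscillator description of the on-shell multiplet is due to Günaydin, van Nieuwenhuizen and Warner [GNW]; see also [GT, ISV], and [HL] for its spinor-helicity form. We prove what we need of it. Cancelling bosonic against fermionic oscillators is familiar from index computations and from the Duflo–Serganova functor [DS]. The classification of square-zero supercharges is in [ESW, ES].

## 2. The theorem

### Conventions

Let $S=\mathbb C^4$ be a half-spin representation of $\mathrm{Spin}(6)=SU(4)$. Then $V=\Lambda^2S$ is the space of constant complex vector fields on $\mathbb R^6$, and $P=\operatorname{Sym}V$ is the ring of constant-coefficient differential operators.

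A constant-coefficient operator between trivial bundles with fibres $x,y$ is a $P$-linear map $P\otimes x\to P\otimes y$. We therefore regard a complex of fields as a bounded complex $X$ of finite free $P$-modules. Its sheaf of fields is $C^\infty\otimes_PX$. **Cohomology means cohomology of $P$-modules, unless sheaves are mentioned.**

For example, the de Rham complex along a subspace $N\subset V$ is a Koszul complex, so
$$H^\bullet(P\otimes\Lambda^\bullet N^*)=P/(N)\otimes\det N^*,\quad\text{in degree }\dim N. \tag{1}$$
We write $\Omega=P\otimes\Lambda^\bullet V^*$ for the full de Rham complex.

Fields have a degree and a parity. Their sum $|\cdot|$ governs signs, and brackets are supercommutators. The shifted dual $X^\dagger$ has as its fibre in degree $k$ the dual of the fibre of $X^{1-k}$, tensored with $\det V^*$. It pairs with $X$ by integration. An operator $f$ on $X$ acts on $X^\dagger$ by
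$$f^\dagger\xi=-(-1)^{|f||\xi|}\,\xi\circ f.$$
The map $f\mapsto f^\dagger$ respects brackets and fixes translations. A *presymplectic form* is a skew chain map $\omega:X\to X^\dagger$, and $f$ *preserves* it if $f^\dagger\omega=\omega f$.

An *equivalence* $(X,\omega_X)\to(Y,\omega_Y)$ is a homotopy equivalence $\Phi$ over $P$ such that $\omega_X-\Phi^*\omega_Y$ is the coboundary of a skew element of $\operatorname{Hom}^{-1}_P(X,X^\dagger)$. All maps and homotopies involved are differential operators. Hence on every open set $\Phi$ is an equivalence of presymplectic BV theories in the sense of [SW1, §4].

### The multiplet

Let $R=\mathbb C^4$ be symplectic. Put $W_0=\Lambda^2_0R$ (of dimension five), $W_1=R$ and $W_2=\mathbb C$. Supercharges are elements of $S\otimes R$, with bracket
$$[s\otimes\ell,\,s'\otimes\ell']=\langle\ell,\ell'\rangle\,s\wedge s'\in V.$$
The complex group $G=GL(S)\times Sp(R)$ combines rotations, dilations and R-symmetry. Put $\delta=\det S^*$, so that $\det V^*=\delta^3$.

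The tensor multiplet $(T,D_0)$ is the sum of three complexes, each ending in degree $1$:
$$
\begin{aligned}
P\otimes\Lambda^4S\otimes W_0\otimes\delta^2&\xrightarrow{\ \square\ }P\otimes W_0\otimes\delta^2,\\
P\otimes\Lambda^3S\otimes W_1\otimes\delta^2&\xrightarrow{\ \mathrm{Dirac}\ }P\otimes S\otimes W_1\otimes\delta^2,\\
\Omega^0\xrightarrow{d}\Omega^1\xrightarrow{d}\Omega^2&\xrightarrow{\ d_+\ }\Omega^3_+=P\otimes\operatorname{Sym}^2S\otimes W_2\otimes\delta^2 .
\end{aligned}
$$
These rows, numbered $j=0,1,2$, describe the scalars, the fermions and the chiral two-form. Parity is the action of $-1\in Sp(R)$. On the first two rows $\omega$ is the nondegenerate pairing of fields with antifields. On the last it is $\int da\wedge b$. (This is the form $\int a\wedge db$ of [SW1] with its Koszul sign restored.)

The factors of $\delta$ record scaling dimensions. A scalar $t\in GL(S)$ acts on each fibre by $t^{-2\Delta}$. Here $\Delta=2,4$ in row $0$, $\Delta=\frac52,\frac72$ in row $1$, and $\Delta=k$ on $k$-forms.

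**Definition.** A *supersymmetry action* is a $G$-equivariant family of operators
$$D(Q)=D_0+D_1(Q)+D_2(Q),\qquad Q\in S\otimes R,$$
that preserves $\omega$ and satisfies
$$D(Q)^2=\tfrac12[Q,Q]. \tag{2}$$
Here $D_k$ is a homogeneous polynomial of degree $k$ in $Q$ and has cohomological degree $1-k$.

Equation (2) expresses the relations of an $L_\infty$ action in which translations act strictly. Equivariance under dilations says that a component $x\to y$ of $D_k$ has differential order
$$\tfrac k2+\Delta(y)-\Delta(x). \tag{3}$$
The maps $\rho^{(1)},\rho^{(2)}$ of [SW1, §3.3] have exactly these orders, so the definition covers the action used there.

### The twists

Write a supercharge of rank $r>0$ as $Q=\sum_{i=1}^r s_i\otimes\ell_i$, with the $s_i$ orthonormal and the $\ell_i$ independent. Then $[Q,Q]=0$ exactly when $L=\operatorname{span}(\ell_i)$ is isotropic, which forces $r\le2$. The group $SU(4)$ is transitive on orthonormal $r$-frames, and $Sp(R)$ is transitive on isotropic $r$-frames. So the nonzero square-zero supercharges form two orbits, $r=1$ and $r=2$.

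Fix such a $Q$. Put $E=\operatorname{span}(s_i)$ and $F=E^\perp$, and choose a symplectic splitting $R=L\oplus R'\oplus L^*$. The tensor $Q$ identifies $L$ with $E^*$. Thus
$$G_Q=GL(E)\times GL(F)\times Sp(R')$$
embeds in $G$ and fixes $Q$. Its subgroup $S(U(r)\times U(4-r))$ is a double cover of $U(3)$ for $r=1$ and of $SO(4)\times SO(2)$ for $r=2$. The action of this subgroup on $R$ is the twisting homomorphism.

Give $L,R',L^*$ the *weights* $1,0,-1$. The *twist* $T^Q$ is $(T,D(Q),\omega)$, with the weight added to both degree and parity. The new parity is the action of $-1\in Sp(R')$.

Let $N=E\wedge S$, so that $V=N\oplus\Lambda^2F$.

- For $r=1$, this is the decomposition $T^{0,1}\oplus T^{1,0}$ of a complex structure. The line $K^{1/2}=\det F^*$ is a square root of the canonical line.
- For $r=2$, we get $\mathbb R^6=\mathbb R^4\times\mathbb C$, with $E\otimes F=\mathbb R^4\otimes\mathbb C$, $\Lambda^2E=\mathbb C\partial_{\bar z}$ and $\Lambda^2F=\mathbb C\partial_z$.

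With $\Pi$ denoting parity reversal, define
$$
\begin{aligned}
Y_1&=(\Omega^{\le1,\bullet},\,\partial+\bar\partial)[2]\ \oplus\ \big(\Omega^{0,\bullet}(K^{1/2}\otimes\Pi R'),\,\bar\partial\big)[1],
&\omega_1&=\textstyle\int\partial a\wedge b+\int\langle\psi\wedge\psi'\rangle,\\
Y_2&=\big(\Omega^\bullet(\mathbb R^4)\otimes\Omega^{0,\bullet}(\mathbb C),\,d+\bar\partial\big)[2],
&\omega_2&=\textstyle\int\partial_{\mathbb C}a\wedge b .
\end{aligned}
$$

> **Theorem.** Supersymmetry actions on $T$ exist. For every such action and every square-zero supercharge $Q$ of rank $r\in\{1,2\}$, there is a $G_Q$-equivariant equivalence
> $$T^Q\simeq(Y_r,\omega_r).$$
> The two twists are inequivalent.

This contains the formulations of the main theorem in [SW1], as follows.

1. As there, the equivalence is an equivariant statement on flat space. The formulas for $Y_1$ define the twisted theory on any complex threefold with a $K^{1/2}$. Those for $Y_2$ define it on any product of a four-manifold and a Riemann surface, with an orientation used to integrate the pairing.
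2. The equations of motion are the differential on fields of degree $0$. For $Y_1$ they are $\bar\partial\chi^{1,1}+\partial\chi^{0,2}=0$, $\bar\partial\chi^{0,2}=0$ and $\bar\partial\psi^i=0$. For $Y_2$ they are $\bar\partial\chi^{2;0,0}+d\chi^{1;0,1}=0$ and $d\chi^{2;0,0}=0$. The gauge transformations are the differential on degree $-1$.
3. For $r=1$, the part of $T$ fixed by $-1\in Sp(R')$ is the $(1,0)$ tensor multiplet. By equivariance, its twist is $\Omega^{\le1,\bullet}[2]$.
4. Choose complex coordinates $w_1,w_2$ on $\mathbb R^4$, and contract the $dw_1\wedge dw_2$ component of $Y_2$ with $\pi=\partial_{w_1}\wedge\partial_{w_2}$. This rewrites $Y_2$ as $\Omega^{\le1,\bullet}/(dz)\,[2]\xrightarrow{\pi\circ\partial}\Omega^{0,\bullet}$, the other presentation in [SW1, §5].

## 3. The multiplet is a free resolution

We say that a complex of free modules *resolves $H$ in degree $m$* if it vanishes above degree $m$ and its only cohomology is $H^m=H$. We use the comparison theorem for resolutions in the following form.

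**Lemma 1.** *Let $X$ be a bounded complex of finite free $P$-modules vanishing above degree $m$, and suppose $H^k(Y)=0$ for $k<m$. Then $\operatorname{Hom}_P(X,Y)$ has no cohomology in negative degrees, and*
$$H^0\operatorname{Hom}_P(X,Y)=\operatorname{Hom}_P(H^mX,H^mY).$$
*In particular, two resolutions of the same module in the same degree are homotopy equivalent. If a reductive group acts, the same holds for equivariant maps and for equivariant polynomial families of maps.*

*Proof.* The cohomology in degrees $\le0$ is unchanged when $Y$ is replaced by its truncation $\tau_{\le m}Y$. This truncation is quasi-isomorphic to $H^mY$ placed in degree $m$. The functor $\operatorname{Hom}_P(X,-)$ preserves quasi-isomorphisms, and for a one-term complex the claim is clear. Finally, taking invariants of a reductive group is exact. ∎

Let $U=\mathbb C^2$ have a symplectic basis $u_1,u_2$, and write $s^a=s\otimes u_a$. For a vector space $Z$ of dimension at least two, let $\Lambda^2Z$ act on $\operatorname{Sym}(Z\otimes U)$ by
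$$s\wedge s'\mapsto s^1s'^2-s^2s'^1.$$
Define a $\operatorname{Sym}(\Lambda^2Z)$-module
$$M_j(Z)=\big(\operatorname{Sym}(Z\otimes U)\otimes\operatorname{Sym}^jU\big)^{SL(U)}=\bigoplus_{k\ge0}\mathbb S_{(k+j,\,k)}Z. \tag{4}$$
The second equality is Cauchy's formula, with $\mathbb S_\lambda$ the Schur functor.

Multiplication by $\Lambda^2Z$ maps each summand onto the next. Indeed, the map is nonzero because $\operatorname{Sym}(Z\otimes U)$ is a domain, and its target is irreducible. So $M_j(Z)$ is generated by $\operatorname{Sym}^jZ$.

Put $A=P/(N)=\operatorname{Sym}(\Lambda^2F)$.

**Lemma 2.**

(a) *The complex $T$ resolves $M=\delta^2\otimes\bigoplus_{j=0}^2M_j(S)\otimes W_j$ in degree $1$.*

(b) *We have $M_0(F)=A$. If $\dim F=3$, the map $\Lambda^3F\to\Lambda^2F\otimes F$ gives an exact sequence*
$$0\to A\otimes\Lambda^3F\to A\otimes F\to M_1(F)\to0 .$$

*Proof.* (a) Multiplication by $\square$ is injective on free $P$-modules. Hence so is the Dirac operator, which is a factor of $\square$. If $B\in\Omega^2$ and $d_+B=0$, then $dB$ is closed and anti-self-dual, hence coclosed. So $\square\,dB=0$, which gives $dB=0$. Together with (1), this shows that $T$ is exact below degree $1$.

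Omit the factors $\delta^2\otimes W_j$. The last term $P\otimes\operatorname{Sym}^jS$ of row $j$ surjects onto $M_j(S)$. The preceding term is generated by $\Lambda^4S$, $\Lambda^3S$ or $\Lambda^2V=\mathbb S_{(2,1,1)}S$. These Young diagrams have more than two rows, so they do not occur in (4). The surjection therefore factors through the cohomology of the row.

It remains to compare dimensions. By exactness, the cohomologies of the three rows have Hilbert series
$$\frac{1-t^2}{(1-t)^6},\qquad\frac{4-4t}{(1-t)^6},\qquad\frac{10-15t+6t^2-t^3}{(1-t)^6}. \tag{5}$$
Weyl's formula gives
$$\dim\mathbb S_{(k+j,k)}S=\tfrac1{12}(j+1)(k+1)(k+2)(k+j+2)(k+j+3).$$
This quartic in $k$ vanishes at $k=-1,-2$. So its generating series, like those in (5), is a polynomial of degree at most two divided by $(1-t)^5$, and is determined by three coefficients. On both sides these are $(1,6,20)$, $(4,20,60)$ and $(10,45,126)$. The surjections are thus isomorphisms.

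(b) The same argument applies. The surjection $A\to M_0(F)$ is bijective because $\mathbb S_{(k,k)}F=\operatorname{Sym}^k\Lambda^2F$ for $\dim F\le3$. In the sequence, the first map is injective because $A$ is a domain. The composite vanishes because $\Lambda^3F$ does not occur in (4). Exactness follows from
$$3\tbinom{k+2}2-\tbinom{k+1}2=(k+1)(k+3)=\dim\mathbb S_{(k+1,k)}F.\qquad∎$$

## 4. Supersymmetry on the module $M$

The product of the two symplectic forms is a symmetric form on $R\otimes U$. Let $\Sigma$ be its sixteen-dimensional spin module, with Clifford relation $[\gamma(x),\gamma(y)]=(x,y)$. The character of $\Sigma$ under $Sp(R)\times SL(U)$ is
$$(x+x^{-1}+u+u^{-1})(y+y^{-1}+u+u^{-1}),$$
where $x^{\pm1},y^{\pm1}$ are the eigenvalues on $R$ and $u^{\pm1}$ those on $U$. Expanding gives $\Sigma=\bigoplus_{j=0}^2W_j\otimes\operatorname{Sym}^jU$. Hence
$$M=\delta^2\otimes\big(\operatorname{Sym}(S\otimes U)\otimes\Sigma\big)^{SL(U)}. \tag{6}$$

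Define $q(Q)$, linearly in $Q$, by
$$q(s\otimes\ell)=s^1\gamma(\ell^2)-s^2\gamma(\ell^1). \tag{7}$$
These operators are $P$-linear, commute with $SL(U)$, and form a $G$-equivariant family. The Clifford relation gives
$$[q(s\otimes\ell),q(s'\otimes\ell')]=\langle\ell,\ell'\rangle(s^1s'^2-s^2s'^1).$$
Thus $q(Q)^2=\frac12[Q,Q]$ on $M$.

By a *rescaling* of $M$ or $T$ we mean multiplication of each of its three summands by a nonzero constant.

**Lemma 3.** *Let $q':S\otimes R\to\operatorname{End}_P(M)$ be linear and $G$-equivariant, with $q'(Q)^2=\frac12[Q,Q]$ for all $Q$. Then $q'=gqg^{-1}$ for a rescaling $g$.*

*Proof.* The family $q'$ is determined by its values on the generators $\delta^2\otimes\operatorname{Sym}^jS\otimes W_j$. Pieri's rule gives
$$S\otimes\operatorname{Sym}^jS=\mathbb S_{(j+1,0)}S\oplus\mathbb S_{(j,1)}S,$$
with the second term absent for $j=0$. By (4), $q'$ can therefore map summand $j$ only to summands $j\pm1$. Each of $W_0$ and $W_2$ occurs once in $R\otimes R$. So each of the four blocks $q'_{01},q'_{10},q'_{12},q'_{21}$ is unique up to a scalar.

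On summands $0$ and $2$, the relation for $q'(Q)^2$ gives
$$q'_{01}q'_{10}=\tfrac12[Q,Q],\qquad q'_{21}q'_{12}=\tfrac12[Q,Q].$$
The same holds for $q$. Hence all blocks are nonzero, and $q'_{ij}=c_{ij}q_{ij}$ with $c_{01}c_{10}=c_{21}c_{12}=1$. Take $g=(c_{01},1,c_{21})$. ∎

## 5. The twisted complexes

Fix a supersymmetry action and a square-zero $Q$ of rank $r$. Put $\kappa=\delta^2\otimes\det E^*$ and
$$M^Q=\begin{cases}\kappa\otimes\big(M_1(F)\oplus A\otimes R'\big),&r=1,\\ \kappa\otimes A,&r=2.\end{cases}$$

**Proposition 4.** *Both $T^Q$ and $Y_r$ resolve $M^Q$ in degree $r+1$, equivariantly for $G_Q$.*

*Proof.* **The twist.** The weights in $T$ are at most $r$, so $T^Q$ vanishes above degree $r+1$. The operator $D_k(Q)$ raises weight by $k$. Consider the spectral sequence of the finite filtration by weight. Its first page is $M$, with the differential induced by $D_1(Q)$. By (2) and Lemma 3, this differential is $q(Q)$ up to conjugation by a rescaling.

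The subspace $L\otimes U$ is isotropic, so the usual model of the spin module reads
$$\Sigma=\Lambda^\bullet(L\otimes U)\otimes\det L^*\otimes\Sigma',$$
with $L\otimes U$ acting by exterior multiplication. Here $\Sigma'$ is the spin module of $R'\otimes U$. It equals $U\oplus R'$ for $r=1$ and $\mathbb C$ for $r=2$. In this model,
$$q(Q)=\sum_{i=1}^r\big(s_i^1\,\ell_i^2-s_i^2\,\ell_i^1\big)\wedge(-). \tag{8}$$

This is the Koszul differential of the $2r$ variables $s_i^a$ in the polynomial ring $\operatorname{Sym}(S\otimes U)$. Its cohomology on $\operatorname{Sym}(S\otimes U)\otimes\Sigma$ lies in top exterior degree and equals
$$\operatorname{Sym}(F\otimes U)\otimes\det L\otimes\Sigma'.$$
This has weight $r$. Take $SL(U)$-invariants and tensor with $\delta^2$, as in (6). Since $\det L=\det E^*$ and $M_0(F)=A$, the result is $M^Q$. The second page is thus $M^Q$, concentrated in one bidegree of total degree $r+1$.

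**The models.** We have
$$\det N^*=\delta^3\otimes\det(\Lambda^2F)=\kappa\otimes(\det F)^{2-r}.$$

For $r=2$, $Y_2=P\otimes\Lambda^\bullet N^*[2]$ and $\dim N=5$. By (1), it resolves $\kappa\otimes A$ in degree $3$.

For $r=1$, we have $\dim N=3$. By (1), the second summand of $Y_1$ resolves $\kappa\otimes A\otimes R'$ in degree $2$. The $\bar\partial$-cohomology of the first summand is the complex
$$\det N^*\otimes\big(A\xrightarrow{\partial}A\otimes\Lambda^2F^*\big)=\kappa\otimes\big(A\otimes\Lambda^3F\to A\otimes F\big),$$
in degrees $1$ and $2$. By Lemma 2(b), that summand resolves $\kappa\otimes M_1(F)$ in degree $2$. ∎

By Lemma 1, there is a $G_Q$-equivariant homotopy equivalence $\Phi:T^Q\to Y_r$. It preserves parity because it commutes with $-1\in Sp(R')$.

## 6. The presymplectic forms

**Lemma 5.** *For $X=T$, $Y_1$, $Y_2$ or $T^Q$, the only cohomology of the cone of the presymplectic form $X\to X^\dagger$ is the line $\det V^*$, in degree $3$.*

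*Proof.* On the scalars and fermions of $T$, and on the second summand of $Y_1$, the form is an isomorphism. The remaining summand of $T$, $Y_1$ or $Y_2$ is $(\Omega/I)[2]$, where the subcomplex $I$ is, respectively,
$$\Omega^3_-\oplus\Omega^{\ge4},\qquad\Omega^{\ge2,\bullet},\qquad dz\wedge\Omega .$$

In each case the fields form a complement $J$ to $I$ in $\Omega$, and the presymplectic form is $\int da\wedge b$ for $a,b\in J$. Both $I$ and $J$ are isotropic for the pairing $\int a\wedge b$. This pairing therefore identifies $(\Omega/I)[2]^\dagger$ with $I[3]$, and identifies the presymplectic form with the component $J\to I$ of $d$. Its cone is $\Omega[3]$, and (1) applies.

For $T^Q$, filter the cone by weight. The first page is the cohomology of the cone for $T$, a single line of degree $3$ and weight $0$. ∎

Now put $X=T^Q$ and $m=r+1\le3$, and compare $\omega$ with $\omega'=\Phi^*\omega_r$. Both $\Phi$ and its transpose are homotopy equivalences, so Lemma 5 describes the cones of both forms. The long exact sequences show that $H^k(X^\dagger)=0$ for $k<m$. They also show that $\omega$ and $\omega'$ induce injections
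$$M^Q\longrightarrow H^m(X^\dagger),$$
with cokernel $0$ if $r=1$ and $\det V^*$ if $r=2$.

These injections have the same image. For $r=1$ both are onto. For $r=2$, the character $\det V^*=\kappa\otimes(\det F)^{-1}$ does not occur in $M^Q=\bigoplus_{k\ge0}\kappa\otimes(\det F)^k$. So each image is the sum of all the other isotypic components of $H^m(X^\dagger)$.

Hence $\omega=\omega'\circ c$ on cohomology, for an equivariant $P$-linear automorphism $c$ of $M^Q$. Each of the one or two summands in the definition of $M^Q$ is generated by an irreducible representation that occurs only once in $M^Q$, by (4). By Schur's lemma, $c$ is a nonzero scalar on each summand.

These summands correspond to the mutually orthogonal summands of $Y_r$. Multiply the components of $\Phi$ by square roots of the scalars. Then $\omega-\Phi^*\omega_r$ vanishes on $H^m$. By Lemma 1, it is the coboundary of an invariant $h\in\operatorname{Hom}^{-1}_P(X,X^\dagger)$. Both forms are skew, so we may replace $h$ by its skew part. Thus $\Phi$ is an equivariant equivalence $T^Q\simeq(Y_r,\omega_r)$.

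To distinguish the two twists, apply the Poincaré and Dolbeault lemmas to their sheaves of fields. For $Y_2$, the only cohomology sheaf consists of the holomorphic functions of $z$, in degree $-2$. For $Y_1$, the first summand already has cohomology sheaves $\mathbb C$ in degree $-2$ and $\Omega^1_{\rm hol}/\partial\mathcal O\ne0$ in degree $-1$. So the twists are inequivalent.

## 7. Existence of the action

It remains to construct an action. We use only the statements above about the untwisted complex $T$.

**Solving (2).** By Lemmas 1 and 2, $q$ lifts to an equivariant linear family $D_1$ with $[D_0,D_1]=0$. The chain map $\frac12[Q,Q]-D_1^2$ vanishes on $M$. It therefore equals $[D_0,D_2]$ for an equivariant quadratic family $D_2$.

The error $D^2-\frac12[Q,Q]$ commutes with $D$ and has only terms of degree $k\ge3$ in $Q$. Suppose it is nonzero. Its lowest term commutes with $D_0$ and has cohomological degree $2-k<0$. By Lemma 1, this term is $[D_0,f]$ for an equivariant family $f$ of degree $k$ in $Q$ and cohomological degree $1-k$.

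A component $x\to y$ of $f$ ends in negative degree, where $\Delta(y)=\deg y+2$. Every field satisfies $\Delta(x)\ge\deg x+2$. So the differential order (3) of this component is at most $1-k/2<0$. Hence $f=0$, a contradiction. This proves (2).

**Preserving the form.** By Lemma 5, $H^k(T^\dagger)=0$ for $k<1$, and $\omega$ identifies $M$ with $H^1(T^\dagger)$. The family $D^\dagger$ also satisfies (2). By Lemma 3, $D_1^\dagger$ therefore induces $gqg^{-1}$ on $M$ for some rescaling $g$. Put
$$\tilde\omega=\omega g,\qquad e_k=D_k^\dagger\tilde\omega-\tilde\omega D_k .$$
We show that $e_1=e_2=0$, using that $T$ lies in degrees $\le1$ and $T^\dagger$ in degrees $\ge0$.

The map $e_1$ is closed and vanishes on $H^1$. By Lemma 1, it is the coboundary of an equivariant family of maps $T^1\to(T^\dagger)^0$, linear in $Q$. Such a family is given by $GL(S)$-maps
$$S\otimes\operatorname{Sym}^iS\otimes\operatorname{Sym}^jS\longrightarrow P\otimes\det S .$$
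By Pieri's rule, the Young diagrams on the left have at most three rows. Those on the right have four. So these maps vanish, and $e_1=0$.

It follows that $[D_0,D_2]=\frac12[Q,Q]-\frac12[D_1,D_1]$ preserves $\tilde\omega$. This says that $e_2$ is closed. It has degree $-1$, so it is a coboundary by Lemma 1. There are no nonzero maps $T\to T^\dagger$ of degree $-2$, so $e_2=0$.

Thus $D$ preserves $\tilde\omega$. The conjugate $g^{1/2}Dg^{-1/2}$ preserves $\omega$ and is a supersymmetry action. This completes the proof of the theorem. ∎
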